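\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{W-BSDEs with Common Noise:\\ A Direct Proof of Existence and Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

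\begin{document}

\maketitle

\begin{abstract}
Djete and Martini showed that a solution $p$ of a certain characteristic equation
generates a solution $(Y,Z)$ of a backward SDE on the Wasserstein space with common
noise, and that $Z=p=\nabla_x\delta_mY$. We give a short, self-contained proof of this
theorem. We define $Y$ as the action of the characteristic flow, obtain its gradient
from a first variation, and deduce the backward identity from a Taylor expansion along
a partition. The coefficients are not regularized, $p$ is never differentiated, and no
It\^o formula on the space of measures is used. The proof does not need the uniqueness
of $p$ assumed in the original statement.
\end{abstract}

\noindent{\bf MSC2020.} 60H30, 60H10, 49N80.

\section{Introduction}\label{sec:intro}

A Markovian backward stochastic differential equation (BSDE) in the sense of Pardoux
and Peng \cite{PP} produces two objects: a function of time and space, and, through the
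martingale integrand, the gradient of this function. The gradient solves a closed
integral equation with Gaussian weights, see Ma and Zhang \cite{MZ}. Djete \cite{Dj}
proposed a counterpart of such equations, called W-BSDEs, in which the state is a
probability measure. Djete and Martini \cite{DM} extended the notion to common noise.

\smallskip
The main result of \cite{DM}, Theorem~3.2 there, starts from a solution $p$ of the
corresponding integral equation, which is called the characteristic equation. It
asserts that $p$ is the intrinsic gradient of a functional $Y$, and that $(Y,p)$ solves
the W-BSDE. The applications given in \cite{DM} to control, games, PDEs and particle
systems are built on this result.

\smallskip
The only proof we know of is the original one \cite[Sections~5.1--5.3]{DM}. There, the
coefficients are regularized, and a companion paper supplies smooth solutions of the
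regularized characteristic equations on a common time interval. The Lions derivative of
each such solution is shown to be symmetric, by a Gronwall argument that involves second
derivatives in the measure variable. The backward identity is obtained from the flow
formula of \cite[Theorem~4.1]{DM2}, which rests on particle approximations and tangent
processes. Compactness and the uniqueness of $p$ then remove the regularization.

\medskip
{\bf\large Our contribution}.
We prove the theorem with none of these steps, by working directly with the given field
$p$. Let $\Fc$ be the generator, $G$ the terminal condition, and $\ell$ the flow of
conditional laws with drift $\nabla_z\Fc(\cdot,p)$ that starts from $m$ at time $t$. We
take for $Y$ the action of this flow:
\[
 Y(t,m)=\E\Big[G(\ell_T)+\int_t^T\!\!\int_{\R^d}
 \big(\Fc-p\cdot\nabla_z\Fc\big)\,\dd\ell_s\,\dd s\Big].
\]
The proof consists of two observations.

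\smallskip
First, the characteristic equation makes the action stationary. When $m$ varies, the
variations of $\ell$ and $p$ cancel to first order, except for a boundary term at time
$t$. A Lipschitz estimate for $\ell$ and $p$ is therefore enough to differentiate $Y$,
and the boundary term gives $\nabla_x\delta_mY=p$. Since the potential is exhibited,
there is no symmetry condition to check.

\smallskip
Second, once the gradient is known, the error in the backward identity over a short
time step does not depend on the drift of the flow, to leading order. By the definition
of $Y$, this error is centered along the characteristic flow. It is thus almost centered
along every flow, and a summation over a partition concludes the proof.

\medskip
{\bf\large Earlier work}.
The first observation is an instance of a classical fact: the gradient of the action
along extremals is the momentum \cite[\S46]{Ar}. Lasry and Lions \cite[Section~2.6]{LL}
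noticed that a potential mean field game system is the first-order condition of a control
problem for measures; see Graber \cite{Gr} for a survey. The derivative of the value of
such a problem is identified with the adjoint state by Gangbo and \'Swi\k{e}ch \cite{GS},
by Cardaliaguet, Delarue, Lasry and Lions \cite[Theorem~3.12]{CDLL}, and, without
convexity in the measure, by Cardaliaguet and Souganidis \cite{CS}. Our duality
computation is of the same kind. In our setting, however, $\Fc$ need not be convex in
$z$, so nothing is optimized, and the data are only measurable in time and space.

\smallskip
Lipschitz fields defined by a fixed point along characteristics are studied by Bertucci,
Lasry and Lions \cite{BLL}. Removing an additive common noise by a translation is
standard, see \cite{CDLL}, and Lemma~\ref{lem:G} is a finite-difference form of the
symmetry of second derivatives recorded in the same work. Chain rules for conditional
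laws are derived from Taylor expansions by Fadle, Talbi and Touzi \cite{FTT}, and for
$C^1$ functionals by Bouchard, Tan and Wang \cite{BTW}. Our final summation is the
elementary argument behind uniqueness in the stochastic sewing lemma of L\^e \cite{Le}.
We borrow these ideas, but we do not invoke any result of the works just listed, nor of
\cite{Dj,DM2,DM}.

\medskip
{\bf\large Organization of the paper}.
Section~\ref{sec:def} recalls what a W-BSDE is. The theorem is stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\medskip
{\bf\large Notations}.
$(i)$ For a finite signed measure $\nu$ on $\R^d$, we write
$\la\varphi,\nu\ra:=\int\varphi\,\dd\nu$ and
$\|\nu\|:=\sup_{|\varphi|\le1}\la\varphi,\nu\ra$. The set $\Pc(\R^d)$ of probability
measures carries the weak topology. It is metrized by $\Wc_\circ(m,m')$, the infimum of
$\E[1\wedge|\xi-\xi'|]$ over random variables $\xi,\xi'$ with laws $m,m'$. We often use
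that $\Wc_\circ(m,m')\le\|m-m'\|\le2$.

\smallskip
$(ii)$ Set $m_\theta:=(1-\theta)m+\theta m'$. A bounded Borel map $\delta_mV$ is a linear
functional derivative of $V:\Pc(\R^d)\to\R$ if
$V(m')-V(m)=\int_0^1\la\delta_mV(m_\theta),m'-m\ra\,\dd\theta$ for all $m,m'$.

\smallskip
$(iii)$ We denote by $\gamma_h$ the centered Gaussian law with covariance
$h\mathrm{I}_d$, by $\|\cdot\|_\infty$ the supremum norm, and by $\Lc(\xi\mid\Gc)$ the
conditional law of $\xi$ given $\Gc$.

\section{The notion of W-BSDE}\label{sec:def}

The setting is that of \cite[Section~2]{DM}. Let $d\ge1$, $T>0$ and
$\sigma_\circ\in\R^d$, possibly zero. A sufficiently rich probability space with
filtration $(\Hc_t)$ carries an $\R^d\times\R$-valued $(\Hc_t)$-Brownian motion
$(W,W^\circ)$. The completed filtration of $\sigma_\circ W^\circ$ is $(\Gc_t)$, and we
abbreviate
\[
 \E^\circ:=\E[\,\cdot\mid\Gc_T].
\]
An \emph{admissible flow} with initial time $e\in[0,T]$ is a continuous
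$(\Gc_t)$-adapted process $(\mu_t)_{t\in[e,T]}$ in $\Pc(\R^d)$, with $\mu_e$
deterministic, such that
\[
 \mu_t=\Lc(X_t\mid\Gc_t)=\Lc(X_t\mid\Gc_T),\qquad
 \dd X_t=B(t,X_t,\mu_t)\,\dd t+\dd W_t+\sigma_\circ\,\dd W^\circ_t,
\]
for some $(\Hc_t)$-adapted process $X$ and some bounded Borel drift $B$. The data of the
equation are Borel maps $\Fc:[0,T]\times\R^d\times\Pc(\R^d)\times\R^d\to\R$ and
$G:\Pc(\R^d)\to\R$.

\begin{definition}[{\cite[Definition~2.1]{DM}}]\label{def:WBSDE}
Two Borel maps $Y:[0,T]\times\Pc(\R^d)\to\R$ and
$Z:[0,T)\times\R^d\times\Pc(\R^d)\to\R^d$ solve the {\rm W-BSDE} with data $(\Fc,G)$ if
the following holds along each admissible flow, with $Z_r:=Z(r,X_r,\mu_r)$. The process
$Y(t,\mu_t)$ has a continuous modification on $[e,T]$,
\begin{equation}\label{eq:integrability}
 \E\int_e^T\Big(|\Fc(r,X_r,\mu_r,Z_r)|+|Z_r|+|\E^\circ[Z_r]|^2\Big)\dd r<\infty,
\end{equation}
and, for each $t\in[e,T]$, almost surely,
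\begin{equation}\label{eq:WBSDE}
 Y(t,\mu_t)=G(\mu_T)
 +\E^\circ\!\int_t^T\!\big(\Fc(r,X_r,\mu_r,Z_r)-Z_r\cdot B(r,X_r,\mu_r)\big)\dd r
 -\int_t^T\E^\circ[Z_r]\cdot\sigma_\circ\,\dd W^\circ_r.
\end{equation}
\end{definition}

\section{Existence and characterization}\label{sec:main}

Given a Borel field $p:[0,T)\times\R^d\times\Pc(\R^d)\to\R^d$, we set, for $t<T$,
\[
 b(t,x,m):=\nabla_z\Fc\big(t,x,m,p(t,x,m)\big),\qquad
 F(t,m):=\int_{\R^d}\Fc\big(t,x,m,p(t,x,m)\big)\,m(\dd x).
\]
The \emph{characteristic flow} $\ell^{t,m}$ is the admissible flow with drift $b$ that
starts from $m$ at time $t$:
\begin{equation}\label{eq:S}
 \dd S_s=b(s,S_s,\ell^{t,m}_s)\,\dd s+\dd W_s+\sigma_\circ\,\dd W^\circ_s,\qquad
 \ell^{t,m}_s=\Lc(S_s\mid\Gc_T),
\end{equation}
where $S_t$ is $\Hc_0$-measurable with law $m$. Under $(i)$ and $(ii)$ below, this
equation has a unique strong solution, as recalled in Section~\ref{sec:prelim}. Let
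\[
 N^{t,x}_s:=x+W_s-W_t+\sigma_\circ(W^\circ_s-W^\circ_t).
\]
We define $\widehat N^{t,x}$ in the same way, replacing $W$ by a Brownian motion
$\widehat W$ independent of $(S_t,W,W^\circ)$.

\begin{assumption}\label{ass}
$(i)$ The derivatives $\nabla_z\Fc$, $\delta_m\Fc$ and $\delta_mG$ exist. For some
$\Lambda<\infty$, these three maps and $\Fc$ are bounded by $\Lambda$, and are
$\Lambda$-Lipschitz in $(m,z)$ for the distance $\Wc_\circ(m,m')+|z-z'|$, uniformly in
their other variables.

\smallskip
$(ii)$ For each $\overline T<T$, there are $K<\infty$ and $\alpha\in(0,1)$ such that, for
$t,t'\le\overline T$ and all $x,x',m,m'$,
\begin{equation}\label{eq:reg}
 |p(t,x,m)-p(t',x',m')|\le K\big(|t-t'|^\alpha+|x-x'|+\Wc_\circ(m,m')\big).
\end{equation}

$(iii)$ The field $p$ solves the characteristic equation: for all $t<T$, $x$ and $m$,
with $\ell=\ell^{t,m}$,
\begin{equation}\label{eq:char}
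\begin{aligned}
 p(t,x,m)=\E\bigg[&\delta_mG(\ell_T)(N^{t,x}_T)\frac{W_T-W_t}{T-t}
 +\int_t^T\Fc\big(s,N^{t,x}_s,\ell_s,p(s,N^{t,x}_s,\ell_s)\big)
   \frac{W_s-W_t}{s-t}\,\dd s\\
 &+\int_t^T\delta_m\Fc\big(s,S_s,\ell_s,p(s,S_s,\ell_s)\big)(\widehat N^{t,x}_s)
   \frac{\widehat W_s-\widehat W_t}{s-t}\,\dd s\bigg].
\end{aligned}
\end{equation}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Set $Z:=p$ and, with $\ell=\ell^{t,m}$,
\begin{equation}\label{eq:Y}
 Y(t,m):=\E\Big[G(\ell_T)+\int_t^T
 \Big(F(s,\ell_s)-\big\la(b\cdot p)(s,\cdot,\ell_s),\ell_s\big\ra\Big)\dd s\Big].
\end{equation}
Then $(Y,Z)$ solves the {\rm W-BSDE} with data $(\Fc,G)$, and
$\E\int_e^T|Z(r,X_r,\mu_r)|^2\,\dd r<\infty$ along each admissible flow. For each $t<T$,
the map $Y(t,\cdot)$ has a bounded linear functional derivative which is $C^1$ in $x$,
and
\[
 \nabla_x\delta_mY(t,m)(x)=Z(t,x,m)=p(t,x,m)
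 \qquad\text{for all }(x,m)\in\R^d\times\Pc(\R^d).
\]
\end{theorem}

\begin{remark}
$(i)$ This statement contains \cite[Theorem~3.2]{DM}. Assumption~\ref{ass}$(i)$ says
that the quantity $\underline{\rm Lip}_T(\Fc,G)$ of that paper is finite, which is a
standing requirement there (see \cite[Remark~4.2 and Section~5.3]{DM}). Parts $(ii)$ and
$(iii)$ are \cite[Assumption~3.1]{DM}, without the uniqueness of $p$ and without any
condition on how $(K,\alpha)$ depend on the data. No smallness of $T$ or $\Lambda$ is
imposed.

\smallskip
$(ii)$ Taking $B=0$ and expectations in \eqref{eq:WBSDE} shows that $Z$ determines $Y$.
Hence \eqref{eq:Y} is another formula for the functional constructed in \cite{DM}.
\end{remark}

\section{Proof of the main result}\label{sec:proofs}

We first rewrite the characteristic equation with the heat kernel, and derive Lipschitz
estimates up to time $T$. Sections~\ref{sec:gradient} and~\ref{sec:identity} then carry
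out the two observations of the introduction. Unless stated otherwise, $C$ denotes a
constant that depends only on $d,T,\sigma_\circ,\Fc,G$ and $p$.

\subsection{The characteristic equation along the flow}\label{sec:prelim}

Let us recall the standard construction of $\ell^{t,m}$, as in Lacker
\cite[Theorem~2.3]{La}. Freeze a path of $\sigma_\circ W^\circ$, subtract it from $S$, and
replace $\ell^{t,m}$ in the drift of \eqref{eq:S} by a given flow $\nu$. The result is an
SDE with bounded Borel drift and identity diffusion matrix, and such an equation has a
unique strong solution \cite{Ve}. Let $\Psi(\nu)_s$ be the resulting law of $S_s$. For
$s\le\overline T<T$, Girsanov's theorem and Pinsker's inequality give
\[
 \|\Psi(\nu)_s-\Psi(\nu')_s\|^2\le\Lambda^2(1+K)^2\int_t^s\|\nu_r-\nu'_r\|^2\,\dd r.
\]
The Picard iterates thus converge on $[t,T)$ to the unique fixed point $\ell^{t,m}$,
which extends to $T$ because $b$ is bounded. Like the iterates, $\ell^{t,m}_s$ is a Borel
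function of $(t,s,m)$ and of the increments of $\sigma_\circ W^\circ$ on $[t,s]$.
Uniqueness gives the flow property
\begin{equation}\label{eq:flow}
 \ell^{t,m}_r=\ell^{s,\ell^{t,m}_s}_r,\qquad t\le s\le r\le T.
\end{equation}

For a bounded Borel function $\varphi$ and $t\le s$, define the randomly shifted heat
operator
\[
 P_{t,s}\varphi(x):=(\varphi*\gamma_{s-t})\big(x+\sigma_\circ(W^\circ_s-W^\circ_t)\big),
 \qquad \la\varphi,mP_{t,s}\ra:=\la P_{t,s}\varphi,m\ra.
\]
For $t<s$, differentiation of the Gaussian density gives
\begin{equation}\label{eq:heat}
 \nabla P_{t,s}\varphi(x)=\E^\circ\Big[\varphi(N^{t,x}_s)\frac{W_s-W_t}{s-t}\Big],
 \qquad \|\nabla P_{t,s}\varphi\|_\infty\le\frac{\|\varphi\|_\infty}{\sqrt{s-t}}.
\end{equation}

\begin{lemma}[Duhamel formula]\label{lem:duhamel}
Let $\mu$ be an admissible flow with drift $B$, and write $B_r:=B(r,\cdot,\mu_r)$. Almost
surely, for all $e\le t\le s\le T$ and all bounded Borel $\varphi$,
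\begin{equation}\label{eq:duhamel}
 \la\varphi,\mu_s\ra=\la P_{t,s}\varphi,\mu_t\ra
 +\int_t^s\la B_r\cdot\nabla P_{r,s}\varphi,\mu_r\ra\,\dd r.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^d)$, apply It\^o's formula to
$(\psi*\gamma_{s-r})(X_r-\sigma_\circ W^\circ_r)$, $r\in[t,s]$, and take $\E^\circ$. The
$\dd W$ integral is centered and orthogonal to all $\dd W^\circ$ integrals, so it
disappears by the martingale representation theorem. We obtain \eqref{eq:duhamel} for
$\varphi=\psi(\cdot-\sigma_\circ W^\circ_s)$. By continuity in $(t,s)$, one null set
serves for all times and for a countable, uniformly dense family of functions $\psi$. By
\eqref{eq:heat}, each side of \eqref{eq:duhamel} is the integral of $\varphi$ against a
finite signed measure. These two measures therefore coincide.
\end{proof}

Since the null set does not depend on $\varphi$, we may use random, anticipating test
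functions. For two admissible flows $\mu,\mu'$ with drifts $B,B'$, the lemma and
\eqref{eq:heat} give
\begin{align}
 \|\mu_s-\mu_tP_{t,s}\|&\le2\|B\|_\infty\sqrt{s-t},\label{eq:tv1}\\
 \|\mu_s-\mu'_s\|&\le\|\mu_t-\mu'_t\|+2\sqrt{s-t}\,\sup_{t\le r<s}
 \big(\|B\|_\infty\|\mu_r-\mu'_r\|+\|B_r-B'_r\|_\infty\big).\label{eq:tv2}
\end{align}

Now fix $t<T$ and $m$. Along $\ell=\ell^{t,m}$, we introduce the random functions of $x$
\begin{gather*}
 p_s:=p(s,\cdot,\ell_s),\qquad b_s:=b(s,\cdot,\ell_s),\qquad g:=\delta_mG(\ell_T),\\
 f_s(x):=\Fc\big(s,x,\ell_s,p_s(x)\big)
 +\int_{\R^d}\delta_m\Fc\big(s,y,\ell_s,p_s(y)\big)(x)\,\ell_s(\dd y),\\
 v_s:=P_{s,T}g+\int_s^TP_{s,r}f_r\,\dd r.
\end{gather*}
A prime will denote the same objects along $\ell'=\ell^{t,m'}$. We have $|g|\le\Lambda$
and $|f_s|\le2\Lambda$. Hence, for $s<T$, the function $v_s$ is $C^1$, with $|v_s|\le C$
and $|\nabla v_s|\le C/\sqrt{T-s}$.

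By conditioning on $\Gc_T$ and using \eqref{eq:heat}, we see that the characteristic
equation \eqref{eq:char} reads $p(t,x,m)=\E[\nabla v_t(x)]$. Thus
$q(t,x,m):=\E[v_t(x)]$ is bounded, Borel, $C^1$ in $x$, and
\begin{equation}\label{eq:q}
 \nabla_xq=p,\qquad |p(t,x,m)|\le C/\sqrt{T-t}.
\end{equation}
As $G$ is $\Lambda$-Lipschitz for $\|\cdot\|$, hence bounded, it follows that
\eqref{eq:Y} defines a bounded Borel map. Finally, the characteristic equation at
$(s,x,\ell_s)$ and the flow property \eqref{eq:flow} give
\begin{equation}\label{eq:adjoint}
 p_s(x)=\E[\nabla v_s(x)\mid\Gc_s],\qquad t\le s<T.
\end{equation}
This holds for all $x$ at once, the conditional expectation being an integral over the
increments of $W^\circ$ after time $s$.

\subsection{Lipschitz estimates up to the terminal time}\label{sec:lip}

The constant $K$ in \eqref{eq:reg} may explode as $\overline T\uparrow T$. We show that
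the Lipschitz constant of $p$ in total variation does not. The reason is that, although
$\delta_mG(m)$ is only measurable in $x$, its irregular part does not depend on $m$.

\begin{lemma}\label{lem:G}
The function $\phi:=\delta_mG(m')-\delta_mG(m)$ is Lipschitz on $\R^d$, with constant
$\Lambda\|m'-m\|$.
\end{lemma}

\begin{proof}
Write $\nu^x:=(1-\varepsilon)\nu+\varepsilon\delta_x$, and consider
\[
 \Delta_\varepsilon:=\big[G((m')^x)-G((m')^y)\big]-\big[G(m^x)-G(m^y)\big].
\]
Since $\delta_mG$ is continuous in the measure,
$\Delta_\varepsilon/\varepsilon\to\phi(x)-\phi(y)$ as $\varepsilon\downarrow0$. Pairing
the four terms in the other way, we get
\[
 \Delta_\varepsilon=(1-\varepsilon)\int_0^1
 \big\la\delta_mG(m_\theta^x)-\delta_mG(m_\theta^y),m'-m\big\ra\,\dd\theta.
\]
As $\Wc_\circ(m_\theta^x,m_\theta^y)\le\varepsilon|x-y|$, we conclude that
$|\Delta_\varepsilon|\le\varepsilon\Lambda|x-y|\,\|m'-m\|$.
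\end{proof}

\begin{lemma}\label{lem:lip}
For all $t<T$ and $m,m'\in\Pc(\R^d)$, almost surely,
\[
 \|p(t,\cdot,m)-p(t,\cdot,m')\|_\infty+\sup_{t\le s\le T}\|\ell_s-\ell'_s\|
 \le C\|m-m'\|.
\]
\end{lemma}

\begin{proof}
Let $D_\ell$ and $D_p$ be the essential suprema of
$\sup_{t\le s\le T}\|\ell_s-\ell'_s\|$ and $\sup_{t\le s<T}\|p_s-p'_s\|_\infty$, and let
$D:=D_\ell+D_p$. Lemma~\ref{lem:G} gives $|\nabla P_{s,T}(g-g')|\le\Lambda D_\ell$. Since
$D_\ell\le2$ and $f,f'$ are bounded, \eqref{eq:adjoint} shows that $D$ is finite. By
Assumption~\ref{ass}$(i)$, both $|b_s-b'_s|$ and $|f_s-f'_s|$ are at most $3\Lambda D$.
Hence \eqref{eq:tv2} and \eqref{eq:adjoint} yield, respectively,
\[
 D_\ell\le\|m-m'\|+C\sqrt{T-t}\,D,\qquad D_p\le\Lambda D_\ell+C\sqrt{T-t}\,D.
\]
So there is $\tau\in(0,T)$, independent of $m$ and $m'$, such that
$D\le2(1+\Lambda)\|m-m'\|$ whenever $t\ge T-\tau$. This proves the bound on $p$ for these
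$t$. For $t\le T-\tau$, that bound follows from \eqref{eq:reg}.

We now know that $\|b_s-b'_s\|_\infty\le C\|\ell_s-\ell'_s\|$ for all $t\le s<T$. By
\eqref{eq:tv2}, the distance $\|\ell_s-\ell'_s\|$ at most doubles on any interval of a
small fixed length. Finitely many such intervals cover $[t,T]$.
\end{proof}

\subsection{Identification of the gradient}\label{sec:gradient}

We compute the first variation of the action by testing both flows $\ell$ and $\ell'$
against the functions $g$ and $f$ attached to $\ell$.

\medskip
Fix $t<T$ and $m,m'$. Apply \eqref{eq:duhamel} to $\ell'$, with $\varphi=g$ on $[t,T]$
and with $\varphi=f_s$ on $[t,s]$. Integrating the second identity in $s$ and using
Fubini's theorem, we find
\[
 \la g,\ell'_T\ra+\int_t^T\la f_s,\ell'_s\ra\,\dd s
 =\la v_t,m'\ra+\int_t^T\la b'_s\cdot\nabla v_s,\ell'_s\ra\,\dd s.
\]
Take expectations. Since $b'_s$ and $\ell'_s$ are $\Gc_s$-measurable, \eqref{eq:adjoint}
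allows us to replace $\nabla v_s$ by $p_s$:
\[
 \la q(t,\cdot,m),m'\ra
 =\E\Big[\la g,\ell'_T\ra+\int_t^T\la f_s-b'_s\cdot p_s,\ell'_s\ra\,\dd s\Big].
\]
This identity also holds for $m'=m$. Combining both versions with \eqref{eq:Y} gives
\begin{equation}\label{eq:variation}
 Y(t,m')-Y(t,m)-\la q(t,\cdot,m),m'-m\ra
 =\E\Big[G(\ell'_T)-G(\ell_T)-\la g,\ell'_T-\ell_T\ra+\int_t^TR_s\,\dd s\Big],
\end{equation}
where
\[
 R_s:=\big\la\Fc(s,\cdot,\ell'_s,p'_s)+b'_s\cdot(p_s-p'_s),\ell'_s\big\ra
 -\big\la\Fc(s,\cdot,\ell_s,p_s),\ell_s\big\ra-\la f_s,\ell'_s-\ell_s\ra.
\]

The right-hand side of \eqref{eq:variation} consists of Taylor remainders. The terminal
one is at most $\Lambda\|\ell'_T-\ell_T\|^2$ in absolute value. To estimate $R_s$, set
$H(\nu):=\la\Fc(s,\cdot,\nu,p_s),\nu\ra$, with the function $p_s$ held fixed. Since
$b'_s=\nabla_z\Fc(s,\cdot,\ell'_s,p'_s)$, the first term of $R_s$ differs from
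$H(\ell'_s)$ by at most $\Lambda\|p_s-p'_s\|_\infty^2$. By the product rule, $H$ has the
linear functional derivative
\[
 \delta_mH(\nu)(x)=\Fc\big(s,x,\nu,p_s(x)\big)
 +\int_{\R^d}\delta_m\Fc\big(s,y,\nu,p_s(y)\big)(x)\,\nu(\dd y).
\]
This derivative is $3\Lambda$-Lipschitz in $\nu$ for $\|\cdot\|$, and equals $f_s$ at
$\nu=\ell_s$. Therefore
\[
 |R_s|\le\Lambda\|p_s-p'_s\|_\infty^2+3\Lambda\|\ell'_s-\ell_s\|^2.
\]
By Lemma~\ref{lem:lip}, $\|p_s-p'_s\|_\infty\le C\|\ell_s-\ell'_s\|$ and
$\|\ell_s-\ell'_s\|\le C\|m-m'\|$. We obtain
\[
 \big|Y(t,m')-Y(t,m)-\la q(t,\cdot,m),m'-m\ra\big|\le C\|m'-m\|^2.
\]
Applied to two points of the segment $(m_\theta)$, this shows that
$\theta\mapsto Y(t,m_\theta)$ is differentiable, with the bounded derivative
$\la q(t,\cdot,m_\theta),m'-m\ra$. Hence $\delta_mY=q$, and \eqref{eq:q} gives
$\nabla_x\delta_mY=p$ everywhere.

\subsection{The backward identity}\label{sec:identity}

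It remains to check Definition~\ref{def:WBSDE}. Since $Y(T,\cdot)=G$, the case $e=T$ is
trivial. Let $\mu$ be an admissible flow with $e<T$, and write $Z_r:=p(r,X_r,\mu_r)$ and
$\beta_r:=B(r,X_r,\mu_r)$. After settling integrability, we show that the
$(\Gc_t)$-adapted process
\begin{equation}\label{eq:M}
 M_t:=Y(t,\mu_t)+\int_e^t\big(F(r,\mu_r)-\E^\circ[Z_r\cdot\beta_r]\big)\dd r
 -\int_e^t\E^\circ[Z_r]\cdot\sigma_\circ\,\dd W^\circ_r
\end{equation}
is constant.

\medskip
\noindent{\bf Step 1. Integrability.}
Fix any $m_0\in\Pc(\R^d)$, and let $u(t,x):=\E[\delta_mG(m_0)(N^{t,x}_T)]$. For $t<T$,
this is a smooth solution of the backward heat equation with covariance
$\mathrm I_d+\sigma_\circ\sigma_\circ^\top$, and it satisfies $|u|\le\Lambda$ and
$|\nabla u|\le\Lambda/\sqrt{T-t}$. It\^o's formula for $u(r,X_r)^2$ on $[e,s]$, followed
by $s\uparrow T$, gives
\[
 \E\int_e^T|\nabla u(r,X_r)|^2\,\dd r\le\Lambda^2+4\Lambda^2\|B\|_\infty\sqrt T.
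\]
Moreover,
\[
 p(t,\cdot,m)-\nabla u(t,\cdot)
 =\E\Big[\nabla P_{t,T}\big(g-\delta_mG(m_0)\big)+\int_t^T\nabla P_{t,r}f_r\,\dd r\Big]
\]
is bounded by $2\Lambda+4\Lambda\sqrt T$, by Lemma~\ref{lem:G} and \eqref{eq:heat}. Hence
$\E\int_e^T|Z_r|^2\,\dd r<\infty$. This implies \eqref{eq:integrability}, and $M$ is well
defined on $[e,T]$.

\medskip
\noindent{\bf Step 2. The conditional mean of an increment.}
Fix $\overline T\in(e,T)$ and $e\le t<s=t+h\le\overline T$. Enlarging $K$, we may assume
that $\alpha\le1/2$ in \eqref{eq:reg}. We write $O(h^a)$ for a random variable whose
$L^2$ norm is at most $C'h^a$. Here $C'$ may depend on $\overline T$, but it depends on
the flow only through an upper bound for $\|B\|_\infty$. The field $p$ is bounded on
$[0,\overline T]$ by \eqref{eq:q}. Since
$\Wc_\circ(\mu_r,\mu_{r'})\le\E^\circ|X_r-X_{r'}|$, we deduce from \eqref{eq:reg} that
\begin{equation}\label{eq:holder}
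 \|Z_r-Z_{r'}\|_{L^4}\le C'h^\alpha,\qquad r,r'\in[t,s].
\end{equation}

Let $\xi$ and $\xi+\eta$ have laws $m$ and $m'$, with $\eta$ square integrable. By
Section~\ref{sec:gradient},
\[
 Y(s,m')-Y(s,m)=\int_0^1\!\!\int_0^1
 \E\big[p(s,\xi+\lambda\eta,m_\theta)\cdot\eta\big]\,\dd\lambda\,\dd\theta.
\]
As $\Wc_\circ(m_\theta,m)\le\theta\,\E|\eta|$, the bound \eqref{eq:reg} gives the Taylor
formula
\begin{equation}\label{eq:taylor}
 \big|Y(s,m')-Y(s,m)-\E[p(s,\xi,m)\cdot\eta]\big|\le K\,\E|\eta|^2.
\end{equation}
We apply it conditionally on $\Gc_T$, with $\xi=X_s$ and $\eta=-\int_t^s\beta_r\,\dd r$.
Since $W_s-W_t$ is independent of $\Hc_t\vee\Gc_T$, the conditional law of $\xi+\eta$ is
$\mu_tP_{t,s}$. Using \eqref{eq:holder} to replace $Z_s$ by $Z_r$, we get
\[
 Y(s,\mu_s)=Y(s,\mu_tP_{t,s})+\int_t^s\E^\circ[Z_r\cdot\beta_r]\,\dd r+O(h^{1+\alpha}).
\]
By Lemma~\ref{lem:lip}, $F(r,\cdot)$ is $C$-Lipschitz for $\|\cdot\|$. Thus
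\eqref{eq:tv1} gives $F(r,\mu_r)=F(r,\mu_tP_{t,r})+O(h^{1/2})$ for $r\in[t,s]$. We insert
both expansions in \eqref{eq:M}. The terms containing $\beta$ cancel, and the operators
$P_{t,r}$ are independent of $\Gc_t$, so that
\begin{equation}\label{eq:Phi}
 \E[M_s-M_t\mid\Gc_t]=\Phi(\mu_t)+O(h^{1+\alpha}),
\end{equation}
where
\[
 \Phi(m):=\E\Big[Y(s,mP_{t,s})-Y(t,m)+\int_t^sF(r,mP_{t,r})\,\dd r\Big].
\]
The function $\Phi$ does not depend on the drift. We can therefore estimate it by
applying \eqref{eq:Phi} to the flow $\ell=\ell^{t,m}$, whose drift is bounded by
$\Lambda$. For this flow the left-hand side vanishes, because \eqref{eq:Y} and
\eqref{eq:flow} give
\[
 Y(t,m)=\E\Big[Y(s,\ell_s)+\int_t^s\big(F(r,\ell_r)-\la b_r\cdot p_r,\ell_r\ra\big)
 \dd r\Big].
\]
Hence $\sup_m|\Phi(m)|\le C'h^{1+\alpha}$. Returning to the flow $\mu$, we conclude that
\begin{equation}\label{eq:mean}
 \E[M_s\mid\Gc_t]-M_t=O(h^{1+\alpha}).
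\end{equation}

\medskip
\noindent{\bf Step 3. The fluctuation of an increment.}
Apply \eqref{eq:taylor} conditionally on $\Gc_T$ once more, now with $\xi=X_s$ and
$\eta=-\int_t^s\beta_r\,\dd r-\sigma_\circ(W^\circ_s-W^\circ_t)$. The conditional law of
$\xi+\eta$ is $\mu_t*\gamma_h$, so
\begin{align*}
 Y(s,\mu_s)-Y(s,\mu_t*\gamma_h)
 &=\E^\circ[Z_s]\cdot\sigma_\circ(W^\circ_s-W^\circ_t)+O(h)\\
 &=\int_t^s\E^\circ[Z_r]\cdot\sigma_\circ\,\dd W^\circ_r+O(h^{1/2+\alpha}).
\end{align*}
The second line uses \eqref{eq:holder} twice: with H\"older's inequality to replace $Z_s$
by $Z_t$, and with It\^o's isometry to replace $Z_t$ by $Z_r$. Now $Y(s,\mu_t*\gamma_h)$
is $\Gc_t$-measurable, and the increment of the $\dd r$ integral in \eqref{eq:M} is
$O(h)$. Thus $M_s$ differs from a $\Gc_t$-measurable variable by $O(h^{1/2+\alpha})$, and
\begin{equation}\label{eq:fluct}
 M_s-\E[M_s\mid\Gc_t]=O(h^{1/2+\alpha}).
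\end{equation}

\medskip
\noindent{\bf Step 4. Conclusion.}
Divide $[e,\overline T]$ into $n$ intervals of length $h$, and sum \eqref{eq:mean} and
\eqref{eq:fluct} over them. The terms \eqref{eq:fluct} are orthogonal in $L^2$, so
\[
 \|M_{\overline T}-M_e\|_{L^2}\le C'\big(nh^{1+\alpha}+\sqrt n\,h^{1/2+\alpha}\big)
 \longrightarrow0\qquad\text{as }n\to\infty.
\]
As $\overline T$ was arbitrary, $M_t=M_e$ almost surely for each $t\in[e,T)$.

To reach $t=T$, recall that $G$ is $\Lambda$-Lipschitz for $\|\cdot\|$. By \eqref{eq:Y},
\eqref{eq:tv1} and \eqref{eq:q},
\[
 \big|Y(t,m)-\E[G(mP_{t,T})]\big|\le C\sqrt{T-t},\qquad
 \big|G(\mu_T)-G(\mu_tP_{t,T})\big|\le2\Lambda\|B\|_\infty\sqrt{T-t}.
\]
It follows that $Y(t,\mu_t)-\E[G(\mu_T)\mid\Gc_t]\to0$ in $L^\infty$ as $t\uparrow T$.
Since $\Gc_T=\bigvee_{t<T}\Gc_t$, martingale convergence gives
$Y(t,\mu_t)\to G(\mu_T)=Y(T,\mu_T)$ in $L^2$. By Step~1, the integrals in \eqref{eq:M} are
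continuous on $[e,T]$. Hence $M_T=M_e$ as well.

The equality $M_t=M_e$ provides the continuous modification of $Y(t,\mu_t)$, and the
equality $M_t=M_T$ is \eqref{eq:WBSDE}. Theorem~\ref{thm:main} is proved. \qed

\end{document}
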